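\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}{E$_0$}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\n}{\mathrm{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

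\title[CCR flows on type III factors]{A short proof of the classification of CCR flows on type III factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L40, 46L53}
\keywords{\en-semigroup, cocycle conjugacy, gauge cocycle, quasi-free state, Clifford flow, type III factor, type II$_\infty$ factor}

\begin{document}

\begin{abstract}
Margetts and Srinivasan proved that the CCR flows given by quasi-free states with symbol $1\ot R$ are classified, up to cocycle conjugacy, by the unitary equivalence class of $R$. This yields uncountably many cocycle conjugacy classes of \en-semigroups on the hyperfinite III$_\lambda$ factor, for each $\lambda\in(0,1]$. We give an elementary proof, in which $R$ is read off from weak limits of alternating products of gauge cocycles. By a separate short argument we show that the tensor product of an \en-semigroup on a type I factor with a Clifford flow remembers both constituents, which contains their results on the hyperfinite II$_\infty$ factor.
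\end{abstract}

\maketitle

\section{Introduction}

An \en-semigroup describes an irreversible quantum evolution by unital endomorphisms of a von Neumann algebra. The basic problem of the subject, which began with Powers \cite{Pow}, is to decide when two such evolutions are cocycle conjugate.

On type I factors Arveson reduced this problem to the isomorphism problem for product systems (see \cite{Arv}), and uncountably many classes are known \cite{Tsi,IS1,IS2}. On the hyperfinite II$_1$ factor the standard examples are the Clifford flows and even Clifford flows. These were studied by Alevras \cite{Ale}, and Margetts and Srinivasan showed that their rank is a cocycle conjugacy invariant \cite{MS1,MS3}.

In \cite{MS2} the same authors turned to factors of types II$_\infty$ and III, where further examples were later given in \cite{BM}. They attached a CCR flow $\alpha^{(R)}$ on a type III factor to every bounded operator $R\geq1$ with $R-1$ injective. Their main theorem \cite[Theorem 8.5]{MS2} says that $\alpha^{(R_1)}$ and $\alpha^{(R_2)}$ are cocycle conjugate exactly when $R_1$ and $R_2$ are unitarily equivalent. The proof, which is the only one we know of, computes the modular conjugation, extends the flow to a type I factor, and applies Arveson's description of the gauge group there to obtain a symplectic map $Z$. The Araki--Yamagami criterion for quasi-equivalence \cite{AY} then shows that $Z$ relates the two symbols. Finally, a normal form for symplectic maps and a spectral analysis of the equation $BRB=R$ show that $Z$ is unitary. Different ranks are separated by the coupling index.

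We keep from \cite{MS2} the plan of extracting $Z$ from the gauge group, but need none of these tools. The new step is the following. Cut $(0,1)$ into $2n$ equal intervals, and multiply together the increments of a gauge cocycle over them, inverting every second one. A cocycle conjugacy respects this operation. For the Weyl cocycle with direction $\xi$, the products converge weakly to the \emph{scalar} $\exp(-\frac12\ip{\xi}{R\xi})$, and an isomorphism cannot move a scalar. This is an operator version of the classical fact that the variance of a Brownian motion can be read off from its paths. The resulting proof treats all ranks together and uses only the basic properties of Weyl operators on Fock space.

Section \ref{prelims} contains the definitions and three standard lemmas, with proofs. In Section \ref{flows} we construct the CCR flows and find their gauge cocycles. In Section \ref{classification} we prove the classification theorem and deduce the existence of uncountable families on the hyperfinite III$_\lambda$ factors.

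Section \ref{twoinfty} is not needed for the main theorem. There we recover the families on the hyperfinite II$_\infty$ factor from \cite[Section 6]{MS2}, by a single cancellation theorem which also answers the question at the end of that section. Numbered references to \cite{MS2} follow the arXiv version.

\section{Preliminaries}\label{prelims}

\noindent{\bf Notation.} Hilbert spaces are separable, and inner products are linear in the second variable. The right shift on $L^2(\Rplus;\hil)$ is denoted by $(T_t)_{t\geq0}$. Operators on $\hil$ act pointwise on $L^2(\Rplus;\hil)$ and keep their names. For $\xi\in\hil$ we write $\xi_{t]}=1_{(0,t)}\xi$.

\begin{defn}
An \en-semigroup on a von Neumann algebra $\m$ is a pointwise $\sigma$-weakly continuous semigroup $(\alpha_t)_{t\geq0}$ of normal unital $*$-endomorphisms, with $\alpha_0=\mathrm{id}$ and $\alpha_t(\m)\neq\m$ for $t>0$. An $\alpha$-cocycle is a strongly continuous family of unitaries $U_t\in\m$ with $U_{s+t}=U_s\alpha_s(U_t)$. An \en-semigroup $\beta$ on $\n$ is cocycle conjugate to $\alpha$ if
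$$\beta_t\circ\Phi=\Phi\circ\Ad U_t\circ\alpha_t\qquad(t\geq0)$$
for some $\alpha$-cocycle $U$ and $*$-isomorphism $\Phi:\m\to\n$. It is conjugate to $\alpha$ if we can take $U=1$.
\end{defn}

The algebras $\A_\alpha(t)=\alpha_t(\m)'\cap\m$ increase with $t$, and $\alpha_s(\A_\alpha(t))\subseteq\A_\alpha(s+t)$. A cocycle $u$ with $u_t\in\A_\alpha(t)$ for all $t$ is a \emph{gauge cocycle}. Under pointwise multiplication these form the gauge group $G(\alpha)$.

By a \emph{local isomorphism} from $\alpha$ to $\beta$ we mean a map $\phi:\bigcup_t\A_\alpha(t)\to\bigcup_t\A_\beta(t)$ which restricts to a (necessarily normal) $*$-isomorphism of $\A_\alpha(t)$ onto $\A_\beta(t)$ for every $t$, and satisfies $\phi\circ\alpha_s=\beta_s\circ\phi$ for every $s$. It induces a group isomorphism $u\mapsto(\phi(u_t))_{t\geq0}$ of $G(\alpha)$ onto $G(\beta)$. The next lemma is the invariance of Floricel's $C^*$-semiflow; see \cite[Section 9]{MS1}.

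\begin{lem}\label{local}
Cocycle conjugate \en-semigroups are locally isomorphic.
\end{lem}

\begin{proof}
The isomorphism $\phi_t=\Phi\circ\Ad U_t$ maps $\alpha_t(\m)$ onto $\beta_t(\n)$, and hence $\A_\alpha(t)$ onto $\A_\beta(t)$. The cocycle identity gives $\phi_{s+t}=\phi_s\circ\Ad\alpha_s(U_t)$. So $\phi_{s+t}=\phi_s$ on $\A_\alpha(s)$, and $\phi_{s+t}\circ\alpha_s=\beta_s\circ\phi_t$. Define $\phi=\phi_t$ on $\A_\alpha(t)$.
\end{proof}

Let $\Gamma(K)$ be the symmetric Fock space over $K$ (see \cite{Par}). The exponential vectors $\varepsilon(a)=\bigoplus_k a^{\ot k}/\sqrt{k!}$ are total, $\ip{\varepsilon(a)}{\varepsilon(b)}=e^{\ip ab}$, and $\Omega=\varepsilon(0)$ is the vacuum. The Weyl unitaries
$$W_0(h)\varepsilon(b)=e^{-\frac12\norm h^2-\ip hb}\,\varepsilon(h+b)$$
depend strongly continuously on $h$, generate $B(\Gamma(K))$, and satisfy
$$W_0(h)W_0(h')=e^{-i\im\ip{h}{h'}}W_0(h+h').$$

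\begin{lem}\label{weak}
If $h_n\to0$ weakly and $\norm{h_n}=c$ for all $n$, then $W_0(h_n)\to e^{-c^2/2}1$ in the $\sigma$-weak topology.
\end{lem}

\begin{proof}
The sequence is bounded, and
\[\ip{\varepsilon(a)}{W_0(h_n)\varepsilon(b)}=e^{-c^2/2-\ip{h_n}{b}+\ip{a}{h_n}+\ip ab}\longrightarrow e^{-c^2/2}\ip{\varepsilon(a)}{\varepsilon(b)}.\qedhere\]
\end{proof}

Now let $H=\Gamma(L^2(\Rplus;\hil))$ and $H_t=\Gamma(L^2((0,t);\hil))\subseteq H$. We identify $H$ with $H_s\ot H$ by $\varepsilon(a+T_sb)=\varepsilon(a)\ot\varepsilon(b)$, for $a$ supported in $(0,s)$. Then $H_{s+t}=H_s\ot H_t$, and the \en-semigroup $\sigma_s(x)=1_{H_s}\ot x$ on $B(H)$ satisfies $\sigma_s(W_0(h))=W_0(T_sh)$. The following description of factorizable vectors goes back to Araki and Woods \cite{AW2}.

\begin{lem}\label{units}
Suppose $y_t\in H_t$ satisfy $y_{s+t}=y_s\ot y_t$ and $\ip{\Omega}{y_t}=1$ for all $s,t>0$. Then there is $\zeta\in\hil$ with $y_t=\varepsilon(\zeta_{t]})$ for all $t$.
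\end{lem}

\begin{proof}
The one-particle components $g_t$ of $y_t$ satisfy $g_{s+t}=g_s+T_sg_t$. So they are the restrictions of one locally square integrable function, which is invariant under every translation and hence almost everywhere equal to a constant $\zeta$.

Write $H_t=H_{t/n}^{\ot n}$ and put $P_n=p^{\ot n}$, where $p$ projects $H_{t/n}$ onto the vectors with at most one particle. Then
$$P_ny_t=(\Omega+\zeta_{t/n]})^{\ot n}=P_n\varepsilon(\zeta_{t]}).$$
On the $k$-particle space, $P_n$ is multiplication by the indicator of the set of points of $(0,t)^k$ whose coordinates lie in distinct cells of the partition of $(0,t)$ into $n$ equal intervals. These indicators tend to $1$ almost everywhere, so $P_n\to1$ strongly.
\end{proof}

\section{CCR flows and their gauge cocycles}\label{flows}

In this section we recall the CCR flows of \cite[Section 7]{MS2}, which act in the representation of Araki and Woods \cite{AW1}, and determine their gauge groups.

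Let $\kil\neq\{0\}$ be a complex Hilbert space with a conjugation $j$, and let $R\geq1$ be a bounded operator on $\kil$ with $R-1$ injective. Put
$$C=\sqrt{(R+1)/2},\qquad S=\sqrt{(R-1)/2},$$
so that $C^2-S^2=1$ and $C^2+S^2=R$. Take $\hil=\kil\oplus\kil$ in the previous section, and for $f\in L^2(\Rplus;\kil)$ define unitaries on $H$ by
$$W(f)=W_0(Cf\oplus jSf),\qquad W'(f)=W_0(Sf\oplus jCf).$$
The Weyl relations give
\begin{gather}
W(f)W(g)=e^{-i\im\ip fg}W(f+g),\qquad W'(f)W'(g)=e^{i\im\ip fg}W'(f+g),\label{weyl}\\
W(f)W'(g)=W'(g)W(f)=W_0\big((Cf+Sg)\oplus j(Sf+Cg)\big).\label{both}
\end{gather}
Also $\ip{\Omega}{W(f)\Omega}=e^{-\frac12\ip{f}{Rf}}$, so the vacuum gives the quasi-free state with symbol $1\ot R$.

\begin{defn}
Let $\m_R$ be the von Neumann algebra generated by the $W(f)$. The CCR flow $\alpha^{(R)}$ is the restriction of $\sigma$ to $\m_R$. It is determined by $\alpha^{(R)}_t(W(f))=W(T_tf)$.
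\end{defn}

We use two standard features of this representation. First, the matrix $\left[\begin{smallmatrix}C&S\\S&C\end{smallmatrix}\right]$ has inverse $\left[\begin{smallmatrix}C&-S\\-S&C\end{smallmatrix}\right]$. By \eqref{both}, every $W_0(h)$ therefore equals $W(f)W'(g)$, where $f$ and $g$ are obtained from $h$ by fixed real linear maps applied pointwise. In particular $\m_R$ is a factor.

Second, $\Omega$ is separating for $\m_R$. Indeed, suppose $y$ is orthogonal to all $W'(f)\Omega$, that is, to $\varepsilon(h)$ for all $h$ in the real subspace $L=\{Sf\oplus jCf\}$. Since $z\mapsto\ip{y}{\varepsilon(h+zh')}$ is entire, $y$ is orthogonal to $\varepsilon(L+iL)$. The space $L+iL$ contains all $Sf\oplus0$ and $0\oplus jCf$, so it is dense because $S$ is injective. Thus $y=0$, and $\Omega$ is cyclic for $\m_R'$.

The next statement is contained in \cite[Proposition 8.1]{MS2}. We prove it directly.

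\begin{prop}\label{gauge}
The gauge cocycles of $\alpha^{(R)}$ are the families $u_t=e^{i\lambda t}W(\xi_{t]})$ with $\lambda\in\Real$ and $\xi\in\kil$.
\end{prop}

\begin{proof}
These are gauge cocycles by \eqref{weyl}. Conversely, let $u$ be a gauge cocycle. Then $u_t$ commutes with every $W(T_tf)W'(T_tg)$, hence with $\sigma_t(B(H))$, and so $u_t\in B(H_t)\ot1$. Consequently $u_t\Omega\in H_t$ and $u_{s+t}\Omega=u_s\Omega\ot u_t\Omega$. The function $t\mapsto\ip{\Omega}{u_t\Omega}$ is continuous, multiplicative and equal to $1$ at $0$, so it never vanishes. By Lemma \ref{units}, $u_t\Omega$ is a multiple of $W_0(\zeta_{t]})\Omega$ for a fixed $\zeta\in\kil\oplus\kil$. Hence there are $\xi,\eta\in\kil$ and $z(t)\in\Tor$ with
$$u_t\Omega=z(t)\,W(\xi_{t]})W'(\eta_{t]})\Omega.$$
The unitary $v=\overline{z(t)}\,W(\xi_{t]})^*u_t$ lies in $\m_R$, and $v\Omega=W'(\eta_{t]})\Omega$. As $v$ commutes with every $W'(g)$, we get from \eqref{weyl} that
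$$0\neq\ip{\Omega}{W'(g)\Omega}=\ip{v\Omega}{W'(g)v\Omega}=e^{2i\im\ip{g}{\eta_{t]}}}\ip{\Omega}{W'(g)\Omega}$$
for all $g$. So $\eta=0$ and $v\Omega=\Omega$, whence $v=1$. Thus $u_t=z(t)W(\xi_{t]})$, and $z$, being continuous and multiplicative, has the form $e^{i\lambda t}$.
\end{proof}

Since $u_t\Omega$ determines $\xi$, the map $u\mapsto\xi$ identifies the quotient of $G(\alpha^{(R)})$ by the scalar cocycles with the additive group of $\kil$.

\section{Cocycle conjugacy of CCR flows}\label{classification}

In this section we prove the main theorem. For $l=1,2$, let $R_l\geq1$ be a bounded operator on $\kil_l$ with $R_l-1$ injective. Write $\alpha^l=\alpha^{(R_l)}$, and let $W_l$ be the corresponding Weyl system.

\begin{prop}\label{Z}
If $\alpha^1$ and $\alpha^2$ are locally isomorphic, then there is a real linear bijection $Z:\kil_1\to\kil_2$ such that
\begin{equation}\label{forms}
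\im\ip{Z\xi}{Z\eta}=\im\ip\xi\eta,\qquad \ip{Z\xi}{R_2Z\xi}=\ip{\xi}{R_1\xi}\qquad(\xi,\eta\in\kil_1).
\end{equation}
\end{prop}

\begin{proof}
A local isomorphism $\phi$ induces an isomorphism of the gauge groups which fixes the scalar cocycles. By Proposition \ref{gauge} there is an additive bijection $Z:\kil_1\to\kil_2$ with
\begin{equation}\label{phase}
\phi\big(W_1(\xi_{t]})\big)\in\Tor\,W_2\big((Z\xi)_{t]}\big)\qquad(\xi\in\kil_1,\ t>0).
\end{equation}
The group commutator of $W_l(\xi_{t]})$ and $W_l(\eta_{t]})$ is the scalar $e^{-2it\im\ip\xi\eta}$. As $t$ is arbitrary, this gives the first identity in \eqref{forms}.

For the second, put $\delta=1/(2n)$ and $r_n=\sum_{k=0}^{2n-1}(-1)^k1_{(k\delta,(k+1)\delta)}$. By \eqref{weyl},
$$W_l(r_n\xi)=\prod_{k=0}^{2n-1}\alpha^l_{k\delta}\big(W_l(\xi_{\delta]})\big)^{(-1)^k}\in\A_{\alpha^l}(1)\qquad(\xi\in\kil_l).$$
Apply $\phi$ to this product for $l=1$. The phase from \eqref{phase} occurs $n$ times and so does its inverse. Hence
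\begin{equation}\label{exact}
\phi\big(W_1(r_n\xi)\big)=W_2(r_nZ\xi).
\end{equation}
Now $r_n\to0$ weakly in $L^2(\Rplus)$ and $\norm{r_n}=1$, while $\norm{C\xi\oplus jS\xi}^2=\ip{\xi}{R\xi}$. By Lemma \ref{weak} and the normality of $\phi$ on $\A_{\alpha^1}(1)$, letting $n\to\infty$ in \eqref{exact} gives
$$e^{-\frac12\ip{\xi}{R_1\xi}}=e^{-\frac12\ip{Z\xi}{R_2Z\xi}}.$$
This is the second identity. It implies $\norm{Z\xi}^2\leq\norm{R_1}\norm\xi^2$, so the additive map $Z$ is continuous, and hence real linear.
\end{proof}

What remains is the familiar fact that an inner product and a symplectic form determine a complex structure by polar decomposition.

\begin{lem}\label{linear}
If a real linear bijection $Z$ satisfies \eqref{forms}, then $V=R_2^{1/2}ZR_1^{-1/2}$ is a complex linear unitary and $VR_1=R_2V$.
\end{lem}

\begin{proof}
By the second identity in \eqref{forms}, $V$ is a real linear surjective isometry, so it preserves $\re\ip\cdot\cdot$. The first identity says that $\im\ip{V\xi}{R_2^{-1}V\eta}=\im\ip{\xi}{R_1^{-1}\eta}$. With $B_l=iR_l^{-1}$ this reads
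$$\re\ip{V\xi}{B_2V\eta}=\re\ip{\xi}{B_1\eta}=\re\ip{V\xi}{VB_1\eta},$$
so $B_2V=VB_1$. Then $V$ intertwines the operators $-B_l^2=R_l^{-2}$. Approximating $x^{-1/2}$ uniformly on their spectra by real polynomials, we get $R_2V=VR_1$. Finally $V$ intertwines the operators $R_lB_l=i1$, so it is complex linear.
\end{proof}

\begin{thm}[Margetts--Srinivasan]\label{main}
Let $R_1,R_2\geq1$ be bounded operators with $R_1-1$ and $R_2-1$ injective. The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha^{(R_1)}$ and $\alpha^{(R_2)}$ are cocycle conjugate.
\item[(ii)] $R_1$ and $R_2$ are unitarily equivalent.
\item[(iii)] $\alpha^{(R_1)}$ and $\alpha^{(R_2)}$ are conjugate.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma \ref{local}, Proposition \ref{Z} and Lemma \ref{linear}.

(ii)$\Rightarrow$(iii). Let $V$ be a unitary with $VR_1=R_2V$, and let $j_l$ be the conjugation on $\kil_l$. The unitary $\varepsilon(h)\mapsto\varepsilon((V\oplus j_2Vj_1)h)$ conjugates $W_1(f)$ to $W_2(Vf)$. Since $V$ commutes with the shifts, it implements a conjugacy.

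(iii)$\Rightarrow$(i) is trivial.
\end{proof}

To place these flows on a given factor we use, as does \cite{MS2}, the classical computation of the type \cite[Section 12]{AW3}, \cite{Con}. Suppose $R$ is diagonal with eigenvalues $(1+\mu_k)/(1-\mu_k)$, where $0<\mu_k<1$. Then $\m_R$ is an infinite tensor product of type I factors, and so is hyperfinite. It has type III$_\lambda$, $0<\lambda<1$, if the $\mu_k$ generate the multiplicative group $\lambda^{\mathbb Z}$, and type III$_1$ if they generate a dense subgroup of $(0,\infty)$.

\begin{cor}
For each $\lambda\in(0,1]$, the hyperfinite III$_\lambda$ factor carries uncountably many pairwise non-cocycle-conjugate \en-semigroups.
\end{cor}

\begin{proof}
For $\lambda<1$ take $\{\mu_k\}=\{\lambda^d:d\in D\}$, where $D$ ranges over the subsets of $\Nat$ containing $1$. For $\lambda=1$ take $\{\mu_k\}=\{2^{-1},2^{-s}\}$, where $s>1$ is irrational. Different choices give operators $R$ with different eigenvalues, so Theorem \ref{main} applies.
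\end{proof}

\section{Tensor products on the hyperfinite II$_\infty$ factor}\label{twoinfty}

In this section we show that Lemma \ref{local} also separates tensor products of \en-semigroups on type I factors with Clifford flows. In \cite[Section 6]{MS2} each family of such products is treated by its own invariant of the super-product system. Here we locate the two tensor factors inside the algebras $\A_\alpha(t)$.

Let $n\in\Nat\cup\{\infty\}$, with $\Real^\infty=\ell^2$. For $f\in L^2(\Rplus;\Real^n)$, let $c(f)=a(f)+a^*(f)$ act on the antisymmetric Fock space over $L^2(\Rplus;\Comp^n)$. These operators generate the hyperfinite II$_1$ factor, whose trace is the vacuum state. The \emph{Clifford flow} of rank $n$ is given by $c(f)\mapsto c(T_tf)$, and the \emph{even Clifford flow} is its restriction to the subfactor generated by even products (see \cite{Ale,MS1}). We fix one of these two kinds, and write $\gamma^n$ for the flow of rank $n$.

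For an interval $I$, let $\Cl(I)$ be the II$_1$ factor generated by the products $c(f)c(g)$ with $f,g$ supported in $I$. It is well known that $\A_{\gamma^n}(t)=\Cl(0,t)$. To see this, take an orthonormal basis $(e_k)$ of $L^2(\Rplus;\Real^n)$ with each $e_k$ supported in $(0,t)$ or in $(t,\infty)$. The ordered monomials in the $c(e_k)$ are an orthonormal basis for the trace inner product, and any two of them commute or anticommute. The range of $\gamma^n_t$ is generated by monomials, so its relative commutant is spanned by the monomials which commute with all of those. These are the even monomials supported in $(0,t)$.

\begin{lem}\label{parity}
Fix $t>0$. For $0<s<t$ put $\Cl_{s,t}=\Cl(0,s)\vee\Cl(s,t)$, and let $Q_s$ be the projection of $L^2(\Cl(0,t))$ onto $L^2(\Cl_{s,t})$. Then
\begin{itemize}
\item[(i)] $\bigcap_{0<s<t}\Cl_{s,t}=\Comp1$;
\item[(ii)] the $Q_s$ generate an abelian von Neumann algebra, whose spectral multiplicities are $1,n^2,n^4,\ldots$.
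\end{itemize}
\end{lem}

\begin{proof}
The space $L^2(\Cl(0,t))$ is the even part of the Fock space over $L^2((0,t);\Comp^n)$. Restricting antisymmetric functions to increasing tuples identifies it with
$$\bigoplus_{k\geq0}L^2\big(\Delta_{2k};(\Comp^n)^{\ot2k}\big),$$
where $\Delta_{2k}$ is the simplex of $2k$-element subsets of $(0,t)$ and $\Delta_0=\{\emptyset\}$. In this picture $Q_s$ is multiplication by the indicator of $\{F:|F\cap(0,s)|\text{ is even}\}$. A finite set $F$ is determined by these parities for rational $s$, since its points are the places where the parity jumps. Thus countably many of these sets separate the points of the standard Borel space $\bigsqcup_k\Delta_{2k}$, and so generate its $\sigma$-algebra. Hence the $Q_s$ generate all scalar multiplication operators, which proves (ii). Only $F=\emptyset$ has all these parities even, so $\bigwedge_sQ_s$ projects onto the vacuum, which proves (i).
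\end{proof}

For an \en-semigroup $\theta$ on $B(K)$, let
$$E_t=\{X\in B(K):\theta_t(x)X=Xx\text{ for all }x\in B(K)\},\qquad\ip XY1=X^*Y.$$
We need the following results of Arveson \cite[Sections 2.4 and 3.4]{Arv}. The spaces $E_t$, $t>0$, form a Borel field of Hilbert spaces, called the product system, and multiplication identifies $E_s\ot E_t$ with $E_{s+t}$. Two \en-semigroups on type I factors are cocycle conjugate if there is a Borel family of unitaries between their product systems which respects multiplication. Every Borel function $\omega:(0,\infty)^2\to\Tor$ with $\omega(r,s)\omega(r+s,t)=\omega(r,s+t)\omega(s,t)$ has the form $\omega(s,t)=b(s)b(t)/b(s+t)$ for a Borel function $b:(0,\infty)\to\Tor$.

Left multiplication identifies $\A_\theta(t)$ with $B(E_t)$. Inside $\A_\theta(s+t)=B(E_s\ot E_t)$ we then have
\begin{equation}\label{split}
\A_\theta(s)=B(E_s)\ot1,\qquad\theta_s(\A_\theta(t))=1\ot B(E_t).
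\end{equation}
The next lemma is a routine consequence, for which we claim no novelty.

\begin{lem}\label{typeI}
Locally isomorphic \en-semigroups $\theta,\tilde\theta$ on type I factors are cocycle conjugate.
\end{lem}

\begin{proof}
Let $\phi$ be a local isomorphism, and choose a Borel section of unit vectors $e_t\in E_t$. The rank one projections $\phi(e_te_t^*)\in B(\tilde E_t)$ form a Borel field, so their ranges have a Borel section of unit vectors $\tilde e_t$. Then $V_tX=\phi(Xe_t^*)\tilde e_t$ is a Borel family of unitaries $E_t\to\tilde E_t$, and $V_t$ implements $\phi$ on $\A_\theta(t)$. By \eqref{split}, $V_s\ot V_t$ and $V_{s+t}$ implement the same isomorphism. Hence $V_{s+t}=\omega(s,t)V_s\ot V_t$ for a Borel function $\omega$ with values in $\Tor$, and associativity gives the identity for $\omega$ stated above. The unitaries $b(t)V_t$ then respect multiplication.
\end{proof}

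\begin{thm}\label{cancel}
Let $\theta$ and $\tilde\theta$ be \en-semigroups on type I$_\infty$ factors. Then $\theta\ot\gamma^n$ and $\tilde\theta\ot\gamma^q$ are cocycle conjugate if and only if $\theta$ and $\tilde\theta$ are cocycle conjugate and $n=q$.
\end{thm}

\begin{proof}
The conditions are clearly sufficient. Conversely, let $\phi$ be a local isomorphism from $\alpha=\theta\ot\gamma^n$ to $\tilde\theta\ot\gamma^q$, and mark the objects belonging to the latter with a tilde. We have $\A_\alpha(t)=\A_\theta(t)\ot\Cl(0,t)$. By \eqref{split}, for $0<s<t$,
$$\A_\alpha(s)\vee\alpha_s\big(\A_\alpha(t-s)\big)=\A_\theta(t)\ot\Cl_{s,t}.$$
So $\phi$ maps $\A_\theta(t)\ot\Cl_{s,t}$ onto $\A_{\tilde\theta}(t)\ot\tilde\Cl_{s,t}$. Intersecting over $s$ and using Lemma \ref{parity}(i), we see that $\phi$ maps $\A_\theta(t)\ot1$ onto $\A_{\tilde\theta}(t)\ot1$. By Lemma \ref{typeI}, $\theta$ and $\tilde\theta$ are cocycle conjugate.

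Taking relative commutants of these factors, we find that $\phi$ restricts to an isomorphism of $\Cl(0,t)$ onto $\tilde\Cl(0,t)$ which carries each $\Cl_{s,t}$ onto $\tilde\Cl_{s,t}$. It preserves the unique trace, so it extends to a unitary between the $L^2$-spaces which conjugates each $Q_s$ to $\tilde Q_s$. By Lemma \ref{parity}(ii), $\{1,n^2,n^4,\ldots\}=\{1,q^2,q^4,\ldots\}$, and so $n=q$.
\end{proof}

\begin{rem}
The CCR flows $\theta^m$ on a type I factor are classified by their index $m$ \cite{Arv}. So $\theta^m\ot\gamma^n$ and $\theta^p\ot\gamma^q$ are cocycle conjugate exactly when $(m,n)=(p,q)$, which is \cite[Theorem 6.1]{MS2}. Taking instead for $\theta$ the pairwise non-cocycle-conjugate generalised CCR flows of \cite{Tsi,IS1}, or the Toeplitz CAR flows of \cite{IS2}, we recover the three uncountable families on the hyperfinite II$_\infty$ factor in \cite[Section 6]{MS2}. Theorem \ref{cancel} also shows that varying the rank of the Clifford flow changes the cocycle conjugacy class for any fixed $\theta$, which was left open there. For the Clifford flows alone, a related way of detecting the rank from the two-particle space appears in \cite{MS3}.
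\end{rem}

\end{document}
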